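\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\grad}{\nabla}
\newcommand{\symdiff}{\mathbin{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}_\gamma}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of robust dimension free\\ isoperimetry in Gaussian space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mossel and Neeman proved that a set $A\subset\R^n$ whose Gaussian boundary measure exceeds the minimum by $\delta$ is within $C\log^{-1/2}(1/\delta)$ of a half-space, for an absolute constant $C$. They also proved the analogous statement for Bobkov's inequality. We give a short, self-contained proof of both theorems, with the better bound $4\delta^{1/4}$. The proof differentiates one quantity along the Ornstein--Uhlenbeck semigroup and estimates the derivative at large times by the Cauchy--Schwarz inequality. It needs no Hessian estimates, stochastic calculus or regularity theory. A supplementary argument gives the optimal rate $C\sqrt\delta$, which Barchiesi, Brancolini and Julin obtained by variational methods.
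\end{abstract}

\noindent\textit{Keywords.} Gaussian measure, isoperimetric inequalities, stability, Ornstein--Uhlenbeck semigroup.

\section{Introduction}

Among all sets of a given Gaussian measure, half-spaces have the smallest boundary. This theorem of Sudakov and Tsirelson \cite{ST} and Borell \cite{Bor} does not involve the dimension, and many of its applications depend on that fact. Carlen and Kerce \cite{CK} showed that there are no other minimizers, and Cianchi et al.\ \cite{CFMP} showed that near-minimizers are close to half-spaces, with a constant depending on the dimension.

The first dimension free estimate is due to Mossel and Neeman \cite{MN1}. Better rates have been found since, each by a substantial argument. The aim of this paper is to show that dimension free robustness follows in a few lines from a short semigroup proof of the isoperimetric inequality itself.

\subsection{Gaussian isoperimetry and Bobkov's inequality}

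Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. We write $\E$ for integration against $\gamma_n$, $X$ for the variable of integration, and $\|\cdot\|$ for the Euclidean norm. Let $\phi$ and $\Phi$ be the density and distribution function of $\gamma_1$, and let $I=\phi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. On $(0,1)$ we have $I'=-\Phi^{-1}$ and $I''=-1/I$.

For a vector field $v$, put $\dv v=\grad\cdot v-x\cdot v$. As in \cite{MN1}, the boundary measure of a measurable set $A$ is
\[
\gamma_n^+(A)=\sup_v\int_A\dv v\,d\gamma_n,
\]
where $v$ ranges over smooth fields with $\|v\|\le1$ whose derivatives all vanish at infinity. For a measurable set $A$ and a smooth function $f:\R^n\to[0,1]$, define the deficits
\[
\delta(A)=\gamma_n^+(A)-I(\gamma_n(A)),\qquad
\delta(f)=\E\sqrt{I^2(f)+\|\grad f\|^2}-I(\E f).
\]
The isoperimetric inequality says that $\delta(A)\ge0$, and Bobkov's inequality \cite{Bob97} says that $\delta(f)\ge0$. Both will be reproved along the way. The extremal functions have the form $\Phi(a\cdot x+b)$. To cover the trivial cases, we count $\emptyset$ and $\R^n$ as half-spaces, and we allow $b=\pm\infty$ when $f\equiv0$ or $f\equiv1$.

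\subsection{Robustness}

The result that we will reprove is the following.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{MN1}}]\label{thm:MN}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] If $f:\R^n\to[0,1]$ is smooth and $\delta=\delta(f)<1$, then some $g(x)=\Phi(a\cdot x+b)$ satisfies $\E(f-g)^2\le C/\sqrt{\log(1/\delta)}$.
\item[(ii)] If $A\subset\R^n$ is measurable and $\delta=\delta(A)<1$, then some half-space $B$ satisfies $\gamma_n(A\symdiff B)\le C/\sqrt{\log(1/\delta)}$.
\end{enumerate}
\end{theorem}

The original proof starts from a formula of Carlen and Kerce for the Hessian of $\Phi^{-1}\circ P_tf$, where $P_t$ is the Ornstein--Uhlenbeck semigroup. It removes the weights in that formula using reverse hypercontractivity and moment bounds for the Hessian, and it then inverts $P_t$ approximately.

Two later proofs go through robust forms of Borell's noise stability theorem. Mossel and Neeman \cite{MN2} obtained the rate $\delta^{1/4-o(1)}$ for sets of measure $1/2$. Eldan \cite{Eld} used stochastic calculus to reach $\delta^{1/2}$ up to a logarithm, with a constant depending on $\gamma_n(A)$. He also introduced the idea of measuring the distance to a half-space by the barycenter. The strongest result is that of Barchiesi, Brancolini and Julin \cite{BBJ}:
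\begin{equation}\label{eq:BBJ}
I(\gamma_n(A))-\|\E X1_A\|\le C(1+s^2)\,\delta(A),\qquad s=\Phi^{-1}(\gamma_n(A)).
\end{equation}
This implies the rate $C\sqrt\delta$, whose exponent is optimal \cite{CFMP}. Its proof studies the first and second variations of a penalized perimeter, and it relies on the regularity theory of almost minimal boundaries. We also mention the needle decomposition approach of Mai and Ohta \cite{MO} on weighted manifolds, and Jones's recent simple proof \cite{Jon} of a robust Borell inequality without a rate. None of these results is used below.

\subsection{Our results}

\begin{theorem}\label{thm:sets}
For every measurable $A\subset\R^n$ there is a half-space $B$ with $\gamma_n(B)=\gamma_n(A)$ and
\[
\gamma_n(A\symdiff B)\le4\,\delta(A)^{1/4}.
\]
\end{theorem}

\begin{theorem}\label{thm:functions}
For every smooth $f:\R^n\to[0,1]$ there is a function $g(x)=\Phi(a\cdot x+b)$ with
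\[
\E(f-g)^2\le\E|f-g|\le4\,\delta(f)^{1/4}.
\]
\end{theorem}

Since $\log(1/\delta)\le\delta^{-1/2}$, these two theorems imply Theorem \ref{thm:MN} with $C=4$. Their proofs are complete at the end of Section \ref{sec:functions}. Section \ref{sec:sharp}, which is not needed for Theorem \ref{thm:MN}, shows that the method also reaches the optimal exponent.

\begin{theorem}\label{thm:sharp}
Theorems \ref{thm:sets} and \ref{thm:functions} remain true with $C\sqrt\delta$ in place of $4\delta^{1/4}$, where $C$ is an absolute constant.
\end{theorem}

The statement of Theorem \ref{thm:sharp} is a consequence of \cite{BBJ}; our contribution is the proof.

\subsection{Proof techniques}

Consider the function $u(t)=e^t\,\E\|\grad P_t1_A\|$. It has three properties:
\begin{itemize}
\item $u(t)\le\gamma_n^+(A)$ for every $t$;
\item a fixed weighted average of $u$ is at least $I(\gamma_n(A))$;
\item $u(t)^2\le\|\E X1_A\|^2+\frac12e^{-2t}$ when $e^{-2t}\le\frac12$.
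\end{itemize}
The first two give the isoperimetric inequality, and they show that $u$ is nearly equal to $\gamma_n^+(A)$ on average when the deficit is small. The third then forces the barycenter of $A$ to be nearly as long as that of a half-space of the same measure. This can only happen if $A$ is close to a half-space. The barycenter is a statistic of $A$ itself, so $P_t$ never has to be inverted.

We claim no novelty for the ingredients in Section \ref{sec:semigroup}. The barycenter lemma is a version of estimates in \cite{Eld} and \cite[Section 3 and Proposition 4]{BBJ}. The gradient bound \eqref{eq:grad} is due to Bakry and Ledoux \cite{BL}. Comparing $P_t1_A$ with the boundary measure, and differentiating $\E I(P_tf)$, are ideas from \cite{Led,BL}; the inequality that they lead to is Bobkov's from \cite{Bob96}. The passage from functions to sets in Section \ref{sec:functions} goes back to Ehrhard \cite{Ehr} and is also used in \cite{MN2}. What we believe to be new is the use of the large-time behavior of $u$ in Section \ref{sec:large}, and the argument of Section \ref{sec:sharp}.

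\section{Semigroup proof of the isoperimetric inequality}\label{sec:semigroup}

We begin with the fact that half-spaces have the longest barycenters, in a quantitative form.

\begin{lemma}\label{lem:bary}
Let $f:\R^n\to[0,1]$ be measurable with $0<\E f<1$. Put $w=\E Xf$ and $s=\Phi^{-1}(\E f)$, choose a unit vector $\theta$ with $w=\|w\|\theta$, and let $\ell(x)=\theta\cdot x+s$ and $B=\{\ell\ge0\}$. Then $\gamma_n(B)=\E f$ and
\[
I(\E f)-\|w\|=\E|1_B-f|\,|\ell|\ge\frac{(\E|1_B-f|)^2}{8I(\E f)}.
\]
\end{lemma}

\begin{proof}
We have $\E1_B=\Phi(s)=\E f$ and $\E(\theta\cdot X)1_B=\phi(s)=I(\E f)$. Hence $I(\E f)-\|w\|=\E(1_B-f)\ell$. The equality follows because $(1_B-f)\ell\ge0$ pointwise.

Let $\alpha=\E|1_B-f|$. Since $1_B-f$ has mean zero, its absolute value has integral $\alpha/2$ over each of $B$ and $B^c$. Let $S=B$ if $s\le0$, and $S=B^c$ otherwise. Then $\gamma_n(S\cap\{|\ell|\le\tau\})=\int_{|s|}^{|s|+\tau}\phi\le\tau\phi(s)$, and so
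\[
\E|1_B-f|\,|\ell|\ge\int_0^\infty\E|1_B-f|\,1_{S\cap\{|\ell|>\tau\}}\,d\tau
\ge\int_0^\infty\Bigl(\frac\alpha2-\tau\phi(s)\Bigr)_+d\tau=\frac{\alpha^2}{8\phi(s)}.\qedhere
\]
\end{proof}

For $t>0$, set $\sigma_t=\sqrt{1-e^{-2t}}$ and $k_t=e^{-t}/\sigma_t$, so that $\sigma_t'=e^{-t}k_t$. The Ornstein--Uhlenbeck semigroup is
\[
f_t(x)=P_tf(x)=\int f(e^{-t}x+\sigma_ty)\,d\gamma_n(y),\qquad f_\infty=\E f.
\]
We use only its textbook properties \cite{BGL}. It is self-adjoint on $L^2(\gamma_n)$, its generator is $\dv\grad$, and it multiplies Hermite polynomials of degree $j$ by $e^{-jt}$. The operator $\dv$ is the adjoint of $-\grad$, and the adjoint of the identity $\grad P_t=e^{-t}P_t\grad$ is $P_t\dv=e^{-t}\dv P_t$. For bounded $f$, the function $f_t$ is smooth with bounded derivatives, and
\[
\grad f_t(x)=k_t\int y\,f(e^{-t}x+\sigma_ty)\,d\gamma_n(y).
\]
If $f$ is as in Lemma \ref{lem:bary}, then applying that lemma to $y\mapsto f(e^{-t}x+\sigma_ty)$ gives
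\begin{equation}\label{eq:grad}
\|\grad f_t\|\le k_tI(f_t).
\end{equation}

\begin{lemma}\label{lem:u}
Let $A$ be measurable, $f=1_A$ and $u(t)=e^t\,\E\|\grad f_t\|$. Then $u(t)\le\gamma_n^+(A)$ for all $t>0$, and
\begin{equation}\label{eq:average}
\E I(f_T)\le\int_0^Tu(t)\,\sigma_t'\,dt\qquad\text{for all }0<T\le\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a smooth, compactly supported field with $\|v\|\le1$. Then $P_tv$ is admissible in the definition of $\gamma_n^+$, so
\[
-\E\,\grad f_t\cdot v=\E fP_t\dv v=e^{-t}\,\E f\dv P_tv\le e^{-t}\gamma_n^+(A).
\]
Taking the supremum over $v$ proves the first claim.

For the second, let $F=\eta+(1-2\eta)f$ with $0<\eta<1/2$. Then $F_t$ takes values in $[\eta,1-\eta]$, where $I$ is smooth. Integration by parts, $I''=-1/I$ and \eqref{eq:grad} give
\[
\frac{d}{dt}\E I(F_t)=\E\frac{\|\grad F_t\|^2}{I(F_t)}\le k_t\,\E\|\grad F_t\|\le u(t)\,\sigma_t'.
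\]
Integrate over $(0,T)$, note that $I(F)\equiv I(\eta)$, and let $\eta\to0$.
\end{proof}

Since $\int_0^\infty\sigma_t'\,dt=1$, the case $T=\infty$ of \eqref{eq:average} reads
\begin{equation}\label{eq:deficit}
\delta(A)\ge\int_0^\infty\bigl(\gamma_n^+(A)-u(t)\bigr)\,\sigma_t'\,dt.
\end{equation}
The integrand is nonnegative, so we have proved the isoperimetric inequality.

\section{Robustness from large $t$}\label{sec:large}

Theorem \ref{thm:sets} is trivial if $\gamma_n(A)\in\{0,1\}$ or $\gamma_n^+(A)=\infty$, so we exclude these cases.

\medskip\noindent\textit{Notation.} Let $w$, $s$, $\theta$ and $B$ be given by Lemma \ref{lem:bary} for $f=1_A$, and put
\[
p=\gamma_n(A),\qquad m=p(1-p),\qquad\eps=I(p)-\|w\|,\qquad D=I(p)^2-\|w\|^2.
\]
In this notation, Lemma \ref{lem:bary} gives
\begin{equation}\label{eq:sym}
\gamma_n(A\symdiff B)^2\le8I(p)\,\eps\le8D.
\end{equation}

\begin{proposition}\label{prop:main}
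$D^2\le16\,m\,I(p)\,\delta(A)$.
\end{proposition}

\begin{proof}
Let $W_j$ be the squared $L^2$ norm of the degree $j$ part of the Hermite expansion of $1_A$. Then $W_1=\|w\|^2$ and $\sum_{j\ge1}W_j=m$. The same identities for $B$ show that $I(p)^2\le m$, and hence $D/(2m)\le1/2$.

Write $z=e^{-2t}$ and suppose that $z\le D/(2m)$. Then $jz^{j-1}\le2z$ for all $j\ge2$, and the Cauchy--Schwarz inequality gives
\[
u(t)^2\le e^{2t}\,\E\|\grad f_t\|^2=\sum_{j\ge1}jz^{j-1}W_j\le\|w\|^2+2mz.
\]
Since $\gamma_n^+(A)\ge I(p)$, it follows that
\[
\gamma_n^+(A)-u(t)\ge I(p)-u(t)\ge\frac{I(p)^2-u(t)^2}{2I(p)}\ge\frac{D-2mz}{2I(p)}.
\]
We keep only these values of $t$ in \eqref{eq:deficit}. Since $\sigma_t'\ge e^{-2t}=\frac12|dz/dt|$,
\[
\delta(A)\ge\frac1{4I(p)}\int_0^{D/(2m)}(D-2mz)\,dz=\frac{D^2}{16\,m\,I(p)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
By \eqref{eq:sym}, Proposition \ref{prop:main} and the bounds $m\le1/4$ and $I(p)\le1$,
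\[
\gamma_n(A\symdiff B)^4\le64D^2\le256\,\delta(A).\qedhere
\]
\end{proof}

\section{Robust results for functions}\label{sec:functions}

A function on $\R^n$ can be encoded by a set in $\R^{n+1}$ without increasing the deficit.

\begin{lemma}\label{lem:lift}
Let $f:\R^n\to[0,1]$ be smooth, and let $A=\{(x,y)\in\R^{n+1}:\Phi(y)<f(x)\}$. Then $\gamma_{n+1}(A)=\E f$ and $\delta(A)\le\delta(f)$.
\end{lemma}

\begin{proof}
The first claim is Fubini's theorem. For the second, we may assume that $\delta(f)<\infty$, and we must show that every admissible field $v$ satisfies
\begin{equation}\label{eq:lift}
\int_A\dv v\,d\gamma_{n+1}\le\E\sqrt{I^2(f)+\|\grad f\|^2}.
\end{equation}
By multiplying $v$ by a cutoff $\chi(\cdot/R)$ and letting $R\to\infty$, we may assume that $v$ has compact support. If $0<f<1$, then $A$ is the region below the graph of the smooth function $h=\Phi^{-1}\circ f$. The divergence theorem bounds the left side of \eqref{eq:lift} by the Gaussian-weighted area of this graph. That area is $\E\,\phi(h)\sqrt{1+\|\grad h\|^2}$, which equals the right side. For general $f$, apply this to $\eta+(1-2\eta)f$ and let $\eta\to0$, using dominated convergence on both sides.
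\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functions}]
We may assume that $\delta(f)<\infty$ and that $f$ is not identically $0$ or $1$. By continuity, $\E I(f)>0$. Take $A$ from Lemma \ref{lem:lift}, and let $B\subset\R^{n+1}$ be the half-space associated with $A$ in Section \ref{sec:large}. The last coordinate of the barycenter $w$ of $A$ is
\[
\E\int_{-\infty}^{\Phi^{-1}(f(X))}y\,\phi(y)\,dy=-\E I(f)<0,
\]
so $B=\{(x,y):y\le a\cdot x+b\}$ for some $a\in\R^n$ and $b\in\R$. The sections of $A$ and $B$ over a point $x$ are nested, and their measures are $f(x)$ and $g(x)=\Phi(a\cdot x+b)$. Therefore
\begin{equation}\label{eq:sections}
\E|f-g|=\gamma_{n+1}(A\symdiff B)\le4\,\delta(A)^{1/4}\le4\,\delta(f)^{1/4}.
\end{equation}
Finally, $(f-g)^2\le|f-g|$ because $|f-g|\le1$.
\end{proof}

This completes the proof of Theorem \ref{thm:MN}.

\section{The optimal exponent}\label{sec:sharp}

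We return to the notation of Section \ref{sec:large}, and write $c$ and $C$ for positive absolute constants. By \eqref{eq:sym} and the equality in \eqref{eq:sections}, Theorem \ref{thm:sharp} follows from the next proposition.

\begin{proposition}\label{prop:sharp}
$\delta(A)\ge c\,I(p)\,\eps$.
\end{proposition}

The idea is to expand $\E I(P_t1_A)$ around $P_t1_B$. The linear term is an exact multiple of $\eps$, and the quadratic term is smaller when $t$ is large.

Rotate so that $\theta$ is the first basis vector, and write $x=(x_1,x')$. Put $r=1_B-1_A$ and
\[
\mu_j(x')=\int r(x_1,x')\,(x_1+s)^j\,d\gamma_1(x_1),\qquad j\ge0.
\]
Fix $t$ such that $\kappa=k_t^2\le1/3$, and abbreviate $\rho=e^{-t}$ and $\sigma=\sigma_t$. Note that $\rho^2\le\kappa$ and $\sigma^{-2}=1+\kappa$. Define
\[
Q=\sum_{j\ge0}\frac{\kappa^j}{j!}\,\E(P_t\mu_j)^2,
\]
where $P_t$ and $\E$ act in the $n-1$ variables $x'$.

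\subsection{Expansion around a half-space}

\begin{lemma}\label{lem:expand}
$\delta(A)\ge\kappa\eps-(1+\kappa)\,Q/I(p)$.
\end{lemma}

\begin{proof}
Let $q\in(0,1)$ and $q+d\in[0,1]$. Since $I$ is concave and nonnegative, $I(q+\tau d)\ge(1-\tau)I(q)$ for $0\le\tau\le1$. Taylor's formula then gives
\[
I(q+d)-I(q)-I'(q)d=-d^2\int_0^1\frac{1-\tau}{I(q+\tau d)}\,d\tau\ge-\frac{d^2}{I(q)}.
\]
We apply this with $d=-r_t$ and $q=P_t1_B=\Phi(\lambda)$, where $\lambda(x)=(\rho x_1+s)/\sigma$. Together with Lemma \ref{lem:u}, it yields
\begin{equation}\label{eq:three}
\sigma\gamma_n^+(A)\ge\E I(P_t1_A)\ge\E\phi(\lambda)+\E\lambda r_t-\E\frac{r_t^2}{\phi(\lambda)}.
\end{equation}

To compute the three terms, let $K(a,\cdot)$ be the density of $\mathcal N(\rho a,\sigma^2)$ with respect to $\gamma_1$. This is the kernel of the one-dimensional semigroup. It is symmetric, and $\phi(\lambda(x))=\sigma I(p)K(-s,x_1)$. Hence $\E\phi(\lambda)=\sigma I(p)$. Next, $\E r=0$ and $\E X_1r=\eps$, so
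\[
\E\lambda r_t=\E\,rP_t\lambda=\rho^2\eps/\sigma.
\]
For the last term, completing the square shows that
\[
\int\frac{K(a,x_1)K(\tilde a,x_1)}{K(-s,x_1)}\,d\gamma_1(x_1)=e^{\kappa(a+s)(\tilde a+s)}.
\]
Write $r_t(x)=\int R(a,x')K(a,x_1)\,d\gamma_1(a)$, where $R(a,\cdot)=P_t[r(a,\cdot)]$. Then
\begin{align*}
\int\frac{r_t(x_1,x')^2}{K(-s,x_1)}\,d\gamma_1(x_1)
&=\iint R(a,x')R(\tilde a,x')\,e^{\kappa(a+s)(\tilde a+s)}\,d\gamma_1(a)\,d\gamma_1(\tilde a)\\
&=\sum_{j\ge0}\frac{\kappa^j}{j!}\,(P_t\mu_j)(x')^2.
\end{align*}
Everything converges absolutely, because $|R|\le1$ and $\kappa<1$. Integrating over $x'$ gives $\E[r_t^2/\phi(\lambda)]=Q/(\sigma I(p))$. Substitute the three terms into \eqref{eq:three} and divide by $\sigma$.
\end{proof}

\subsection{The quadratic term}

Here we use one more classical tool, Nelson's hypercontractive inequality \cite{Nel}: if $e^{-2t}\le1/3$, then $\|P_tg\|_2\le\|g\|_{4/3}$, where the norms are taken with respect to Gaussian measure.

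\begin{lemma}\label{lem:Q}
Let $L=14(1+s^2)$. If $\kappa L\le1/2$, then $Q\le\kappa\eps^2+C\kappa^2\eps$.
\end{lemma}

\begin{proof}
As in Lemma \ref{lem:bary}, $\mu_1=\int|r|\,|x_1+s|\,d\gamma_1$ and $\E\mu_1=\eps$. Since $\gamma_1\{|x_1+s|\le\tau\}\le\tau$, we have
\[
\mu_1\ge\int_0^\infty(|\mu_0|-\tau)_+\,d\tau=\mu_0^2/2.
\]
The sets $A$ and $B$ have equal measures, and their barycenters lie on the first axis. Hence $\mu_0$ has no Hermite components of degree $0$ or $1$, and
\[
\E(P_t\mu_0)^2\le\rho^4\,\E\mu_0^2\le2\kappa^2\eps.
\]

For $j\ge1$, H\"older's inequality gives $|\mu_j|\le\mu_1^{3/4}M_j^{1/4}$, where $M_j=\int|x_1+s|^{4j-3}\,d\gamma_1$. The $L^{4j}$ norm of a standard Gaussian variable is at most $2\sqrt j$, so
\[
M_j^{1/2}\le(|s|+2\sqrt j)^{2j}\le\bigl(5j(1+s^2)\bigr)^j\le j!\,L^j.
\]
Thus $\|\mu_j\|_{4/3}^2\le j!\,L^j\eps^{3/2}$. By Nelson's inequality, this bounds $\E(P_t\mu_j)^2$ for $j\ge2$. For $j=1$, we separate the mean. With $e^{-2t_0}=1/3$,
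\[
\E(P_t\mu_1)^2\le\eps^2+e^{-2(t-t_0)}\Var(P_{t_0}\mu_1)\le\eps^2+3\kappa L\eps^{3/2}.
\]
Summing over $j$, we obtain
\[
Q\le2\kappa^2\eps+\kappa\eps^2+\eps^{3/2}\Bigl(3\kappa^2L+\sum_{j\ge2}(\kappa L)^j\Bigr)
\le\kappa\eps^2+\kappa^2\eps\bigl(2+3L^2\sqrt\eps\bigr).
\]
Finally, $L^2\sqrt\eps\le L^2\sqrt{\phi(s)}$, which is bounded uniformly in $s$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

Suppose first that $\eps\ge I(p)/2$. By concavity, $I(p)\ge2\phi(0)\min(p,1-p)\ge2\phi(0)m$. Since $D\ge I(p)\eps$, Proposition \ref{prop:main} gives
\[
\delta(A)\ge\frac{I(p)\eps^2}{16m}\ge\frac{\phi(0)}{16}\,I(p)\,\eps.
\]

Now suppose that $\eps\le I(p)/2$, and choose $t$ so that $\kappa=c_0I(p)$ for a small absolute constant $c_0$. Since $(1+s^2)\phi(s)$ is bounded, we have $\kappa L\le1/2$, and in particular $\kappa\le1/3$. By Lemmas \ref{lem:expand} and \ref{lem:Q},
\[
\delta(A)\ge\kappa\eps\Bigl(1-(1+\kappa)\frac{\eps+C\kappa}{I(p)}\Bigr)
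\ge\kappa\eps\Bigl(1-(1+c_0)\bigl(\tfrac12+Cc_0\bigr)\Bigr)\ge\frac{c_0}4\,I(p)\,\eps,
\]
provided that $c_0$ is small enough. This proves Proposition \ref{prop:sharp} and Theorem \ref{thm:sharp}.\qed

\section{Conclusion}

We end with two questions.
\begin{itemize}
\item Proposition \ref{prop:sharp} has the factor $\phi(s)$ where \eqref{eq:BBJ} has the optimal factor $(1+s^2)^{-1}$. Can a finer estimate of $Q$ recover the optimal dependence on the measure of $A$?
\item Proposition \ref{prop:main} uses the Hermite expansion only through the gap between the first two nonzero eigenvalues. Does the argument give useful robustness estimates for other uniformly log-concave measures, with the first eigenfunctions in place of the linear functions?
\end{itemize}

\end{document}
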